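\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage,times}

\newtheorem{lemma}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{conj}{Conjecture}
\newtheorem{definition}{Definition}

\newcommand{\ip}[2]{\langle #1, #2\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}

\title{Strongly Convex Sets are Gauge Sets:\\ A Short Proof with the Optimal Modulus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Abernethy et al.\ conjectured that a convex body is strongly convex exactly when its squared gauge is a strongly convex function. Molinaro's theorem gives a quantitative answer, with no symmetry assumption, through duality, Hessian estimates and smooth approximation. This note revisits that theorem:
\begin{itemize}
\item We give a one-page proof that uses the triangle inequality and Cauchy--Schwarz in two variables. If a body is $\lambda$-strongly convex with respect to itself, its squared gauge has modulus $\frac85\lambda$. The modulus is $2\lambda$ if the body is symmetric or moderately asymmetric.
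\item Separately, we show that $\frac85$ is optimal, already in the plane. Thus the modulus $2\lambda$, originally stated for all bodies, needs to be corrected, and the short proof attains the best constant that holds in general.
\end{itemize}
\end{abstract}

\section{Introduction}

Frank--Wolfe-type methods run faster on curved feasible sets, but their analyses measure curvature in two different ways. Garber and Hazan~\cite{GH} ask that the midpoint of a chord lie deep inside the set. Abernethy et al.~\cite{ALLW} and Wang and Abernethy~\cite{WA} ask for strong convexity of a function attached to the set. Our aim is to pass from the first condition to the second as directly as possible.

\paragraph{Two notions of curvature.} Throughout, $K\subseteq\R^d$ is a compact convex set with the origin in its interior, which we call a \emph{body}. Its \emph{gauge} is $\|x\|_K:=\inf\{t>0: x\in tK\}$. We do not assume $K=-K$, so $\|x\|_K$ and $\|-x\|_K$ may be very different. The following definitions are normalized as in~\cite{Mol}.

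\begin{definition}[Strongly Convex Set]
For $\lambda>0$, the body $K$ is \textbf{\emph{$\lambda$-strongly convex}} with respect to itself if
\begin{align}
\frac{x+y}{2}+\lambda\,\|x-y\|_K^2\cdot K\subseteq K\qquad\text{for all }x,y\in K. \label{eq:SC}
\end{align}
\end{definition}

\begin{definition}[Gauge Set]
For $G>0$, the body $K$ is a \textbf{\emph{gauge set}} of modulus $G$ with respect to $\|\cdot\|_K$ if for all $x,y\in\R^d$ and $\alpha\in[0,1]$
\begin{align}
\|\alpha x+(1-\alpha)y\|_K^2\le \alpha\|x\|_K^2+(1-\alpha)\|y\|_K^2-G\,\alpha(1-\alpha)\|x-y\|_K^2. \label{eq:GS}
\end{align}
\end{definition}

Since the reference body is always $K$, we drop the words ``with respect to''.

\begin{conj}[\cite{ALLW}]\label{conj}
A body is strongly convex if and only if it is a gauge set.
\end{conj}

The ``if'' direction is easy and is due to~\cite{GH}. The other direction is Theorem~1 of Molinaro~\cite{Mol}, which states that every $\lambda$-strongly convex body is a gauge set of modulus $2\lambda$.\footnote{All statements about~\cite{Mol}, including their numbering, refer to the arXiv version.}

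\paragraph{Known proofs.} For symmetric bodies the equivalence is a classical fact about uniformly convex norms~\cite{LT,BCL,BGHV}; see also~\cite[Theorem 4.1]{KdP}. To handle asymmetric bodies, Molinaro passes to the polar, approximates its gauge by a smooth one while preserving the modulus of smoothness, bounds a Hessian, and returns by Fenchel conjugacy.

Liu and Grimmer~\cite{LG} also treat asymmetric bodies, through a local analysis based on enclosing Euclidean balls. Long~\cite[Section 3]{Long} gives a short argument for a related Bregman inequality when the gauge has a H\"older continuous gradient away from the origin. Both works measure distances in the Euclidean norm and have constants that depend on the shape of the body, so they do not give $G$ as a universal multiple of $\lambda$.

\subsection{Our Results}

\paragraph{A direct proof of the equivalence.} We prove the following without duality, derivatives or approximation.

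\begin{thm}\label{thm:main}
Conjecture~\ref{conj} holds. More precisely, let $K\subseteq \R^d$ be a $\lambda$-strongly convex body. Then:
\begin{enumerate}
\item $K$ is a gauge set of modulus $G=\frac85\lambda$.
\item If $-K\subseteq 3K$, and in particular if $K=-K$, then $K$ is a gauge set of modulus $G=2\lambda$.
\end{enumerate}
\end{thm}

The proof splits $x-y$ into a radial part and a multiple of a chord of $K$. Convexity of $t\mapsto t^2$ controls the first, and curvature of $K$ controls the second. This splitting is a standard device for norms. It also underlies Long's argument, and Pompilio~\cite[Section 4]{Pom} uses the same identities~\eqref{eq:split} for asymmetric gauges, with constants that depend on the asymmetry.

The obstacle to a universal constant is that the radial part may point in a direction $-u$ with $\|u\|_K=1$ and $\|-u\|_K$ huge. Our main observation is that \textbf{strong convexity itself limits the asymmetry}: the chord from $0$ to $u$ gives $\lambda\|-u\|_K^2\le\frac12$, which is exactly the bound needed.

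\paragraph{Optimality of the modulus.} Theorem~\ref{thm:main} does not give the constant $2$ of~\cite{Mol} for all bodies, because that statement is false.\footnote{Strong convexity of functions is often defined with $G/2$ in place of $G$ in~\eqref{eq:GS}. Under that convention Theorem~\ref{thm:main} gives modulus $\frac{16}{5}\lambda>2\lambda$ for every body.}

\begin{thm}\label{thm:sharp}
For every $\gamma>\frac85$ there are $\lambda>0$ and a $\lambda$-strongly convex body in $\R^2$ that is not a gauge set of modulus $\gamma\lambda$.
\end{thm}

One step of the original argument that needs symmetry is in~\cite[Section 3.1.1]{Mol}. There the one-sided bound $\ip{\nabla\|x\|_K}{y}\le\|y\|_K$ is squared, and for $y=-x$ the squared bound would say that $\|x\|_K\le\|-x\|_K$. By Theorem~\ref{thm:main}, only the numerical constant in Molinaro's theorem is affected. The proof of Theorem~\ref{thm:main} does not use Theorem~\ref{thm:sharp}.

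\section{Preliminaries}

From now on we write $\|\cdot\|$ for $\|\cdot\|_K$. This function is continuous, subadditive, positively homogeneous and positive away from $0$. The body $K$ is the set $\{x:\|x\|\le1\}$, and its boundary is $\{x:\|x\|=1\}$. Every $x$ can be written as $x=\|x\|\,u$ with $\|u\|=1$, where any such $u$ will do if $x=0$. The symmetrization
\[
N(x):=\max\{\|x\|,\|-x\|\}
\]
is a norm, and $N(x)\ge\|x\|$.

We also use Jensen's elementary criterion~\cite{Jen}: a continuous function $g$ on an interval is convex if $g(\frac{\alpha+\beta}2)\le\frac{g(\alpha)+g(\beta)}2$ for all $\alpha,\beta$.

\section{From Strongly Convex to Gauge Bodies}

This section contains the whole proof of Theorem~\ref{thm:main}. Fix a $\lambda$-strongly convex body $K$. Set $C:=1$ if $-K\subseteq3K$, and $C:=\frac54$ otherwise, so the modulus we are after is $G:=2\lambda/C$.

We first rewrite the hypothesis in terms of the gauge, as in~\cite[Lemma 4]{Mol}, and read off the bound on asymmetry.

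\begin{lemma}\label{lem:chord}
For all $u,v\in K$,
\begin{align}
\Big\|\frac{u+v}{2}\Big\|\le 1-\lambda N(u-v)^2. \label{eq:chord}
\end{align}
Moreover, if $\|u\|=1$ then $2\lambda N(u)^2+\frac14\le C$.
\end{lemma}

\begin{proof}
Let $m=\frac{u+v}2$ and write $m=\|m\|w$ with $\|w\|=1$. By~\eqref{eq:SC} the point $m+\lambda\|u-v\|^2w$ lies in $K$, that is, $\|m\|+\lambda\|u-v\|^2\le1$. The same holds with $u$ and $v$ exchanged, which gives~\eqref{eq:chord}.

Now let $\|u\|=1$. Taking $v=0$ in~\eqref{eq:chord} gives $\lambda N(u)^2\le\frac12$. If $-K\subseteq3K$ we may take $v=-u/3$, which gives $\lambda N(u)^2\le\frac38$.
\end{proof}

Next we obtain~\eqref{eq:GS} at midpoints.

\begin{lemma}\label{lem:mid}
For all $x,y\in\R^d$,
\[
\lambda N(x-y)^2\le C\,\Big(\|x\|^2+\|y\|^2-2\big\|\tfrac{x+y}2\big\|^2\Big).
\]
\end{lemma}

\begin{proof}
Let $a=\|x\|$, $b=\|y\|$, $c=\|\frac{x+y}2\|$ and $D=a^2+b^2-2c^2$. The claim is symmetric in $x,y$ and trivial when both vanish, so assume $a\ge b$ and $a>0$.

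\medskip\noindent\textbf{Case 1: $c\le b$.} Inequality~\eqref{eq:chord} for the points $x/a$ and $y/a$ gives
\[
\lambda N(x-y)^2\le a^2-ac\le a^2-c^2\le D\le CD.
\]

\noindent\textbf{Case 2: $c>b$.} Write $x=au$ and $y=bv$ with $\|u\|=\|v\|=1$, and let $t=N(u-v)$. Then
\begin{align}
\frac{x+y}2=\frac{a-b}2\,u+b\,\frac{u+v}2,\qquad\qquad x-y=(a-b)\,u+b\,(u-v). \label{eq:split}
\end{align}
The first identity and~\eqref{eq:chord} give $c\le\frac{a+b}2-\lambda bt^2$. Since $\frac{a+b}2+c\ge2b$, we get
\[
D=\frac{(a-b)^2}2+2\Big(\frac{a+b}2-c\Big)\Big(\frac{a+b}2+c\Big)\ge\frac{(a-b)^2}2+4\lambda b^2t^2.
\]
The second identity, Cauchy--Schwarz and Lemma~\ref{lem:chord} now give
\[
\lambda N(x-y)^2\le\lambda\big((a-b)N(u)+bt\big)^2\le\Big(2\lambda N(u)^2+\frac14\Big)\Big(\frac{(a-b)^2}2+4\lambda b^2t^2\Big)\le CD.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $x,y$, and for $\alpha\in[0,1]$ let
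\[
z_\alpha:=\alpha x+(1-\alpha)y,\qquad g(\alpha):=\|z_\alpha\|^2+G\,\alpha(1-\alpha)N(x-y)^2.
\]
As $G=2\lambda/C$, Lemma~\ref{lem:mid} for the points $z_\alpha,z_\beta$ says exactly that $g(\frac{\alpha+\beta}2)\le\frac{g(\alpha)+g(\beta)}2$. So $g$ is convex, and $g(\alpha)\le\alpha g(1)+(1-\alpha)g(0)$. Since $N\ge\|\cdot\|$, this implies~\eqref{eq:GS} and proves both items.

For completeness, here is the converse from~\cite{GH}. Let $K$ be any gauge set of modulus $G$, and let $m$ be the midpoint of $x,y\in K$. Then $\|m\|\le\frac{1+\|m\|^2}2\le1-\frac G8\|x-y\|^2$, and subadditivity gives~\eqref{eq:SC} with $\lambda=G/8$.
\end{proof}

\section{Optimality of the Modulus}

We now prove Theorem~\ref{thm:sharp}. The argument above indicates what to look for. Near some boundary point $u$, both the long chord $[0,u]$ and the very short chords should be almost tight in~\eqref{eq:chord}. We achieve this with a thin trapezoid that has slightly curved sides, placing the origin very close to its narrow end.

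\subsection{Construction via Four Constraints}

Let $n$ be sufficiently large, and set $\eta:=e^{-2n}$ and $\e:=\eta/n$. Below, $o(1)$ denotes a quantity that depends only on $n$ and tends to $0$ as $n\to\infty$. For $z=(z_1,z_2)$ define
\[
f_1(z):=z_1+z_2+2z_2^2,\qquad f_2(z):=-\frac{z_1}{\e}+2z_2^2,\qquad f_{3,4}(z):=\frac{\pm z_2-z_1/n}{\eta}+e^{nz_1}-1,
\]
and let $K:=\{z: f_i(z)\le1\text{ for }i=1,\dots,4\}$.

\begin{lemma}\label{lem:box}
The set $K$ is a body contained in $[-\e,1+\frac2n]\times[-\frac2n,\frac2n]$, and for all $z\in\R^2$
\begin{align}
-z_1\le\e\|z\|\le|z_1|+\frac{|z_2|}n. \label{eq:bounds}
\end{align}
\end{lemma}

\begin{proof}
The $f_i$ are smooth, convex and vanish at $0$, so $K$ is closed and convex with $0$ in its interior. For $z\in K$, the first two constraints give $-\e\le z_1\le\frac98$. The last two give $|z_2|\le z_1/n+2\eta\le\frac2n$, and then the first gives $z_1\le1+\frac2n$.

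The lower bound in~\eqref{eq:bounds} holds because $z_1\ge-\e$ on $K$. The upper bound follows from subadditivity, since $K$ contains $(\pm\e,0)$ and $(0,\pm\eta)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sharp}}

We show that every $G$ satisfying~\eqref{eq:GS} is at most $\frac45\e^2$, while $K$ is $\lambda$-strongly convex with $\lambda=(\frac12-o(1))\e^2$. The ratio of these bounds tends to $\frac85$, so taking $n$ large proves the theorem.

\paragraph{Upper bound on $G$.} At the boundary point $(1,0)$ only the constraint $f_1$ is tight. Hence $f_1(z/\|z\|)=1$ for all $z$ close to $(1,0)$, that is, $\|z\|^2=(z_1+z_2)\|z\|+2z_2^2$. Fix $n$ and let $z(\tau):=(1-5\tau,\tau)$. Solving the quadratic gives, as $\tau\to0$,
\[
\|z(\tau)\|=1-4\tau+2\tau^2+O(|\tau|^3),\qquad \|z(\tau)\|^2=1-8\tau+20\tau^2+O(|\tau|^3).
\]
For $\tau>0$ we have $\|z(\tau)-z(-\tau)\|\ge10\tau/\e$ by~\eqref{eq:bounds}. So~\eqref{eq:GS} with $x=z(\tau)$, $y=z(-\tau)$ and $\alpha=\frac12$ yields $25\,G\,\tau^2/\e^2\le20\tau^2+O(\tau^3)$. Therefore $G\le\frac45\e^2$.

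\paragraph{Lower bound on $\lambda$.} Take $x,y\in K$ and write $\frac{x+y}2=(1-\delta)w$ with $\|w\|=1$ and $\delta\in[0,1]$. Let
\[
X:=|x_1-y_1|\le1+\frac3n,\qquad Y:=|x_2-y_2|\le\frac4n,\qquad L:=X+\frac Yn.
\]
We have $\frac{x+y}2+\delta K\subseteq K$ by convexity, and $\e\|x-y\|\le L$ by~\eqref{eq:bounds}. It therefore suffices to prove
\begin{align}
L^2\le(2+o(1))\,\delta. \label{eq:goal}
\end{align}

Since $w$ is a boundary point, one of the four functions, call it $f$, has $f(w)=1$. Define
\[
H:=\ip{\nabla f(w)}{w},\qquad B(z):=f(z)-1-\ip{\nabla f(w)}{z-w},\qquad F:=|f(x)-f(y)|.
\]
From $x+y-2w=-2\delta w$ and $f(x),f(y)\le1$ we obtain
\begin{align}
2\delta H=\big(1-f(x)\big)+\big(1-f(y)\big)+B(x)+B(y)\ \ge\ F+B(x)+B(y). \label{eq:depth}
\end{align}

\paragraph{Case 1: $f$ is $f_1$ or $f_2$.} Here $H=1+2w_2^2\le1+8/n^2$ and $B(z)=2(z_2-w_2)^2$. Thus $B(x)+B(y)\ge Y^2$, and~\eqref{eq:depth} gives $F+Y^2\le(2+o(1))\delta$.

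Solving the definition of $f$ for $z_1$ and using $|x_2+y_2|\le\frac4n$ shows that $X\le F+(1+\frac8n)Y$. So $L-S\le F$ for $S:=(1+\frac9n)Y$. Since $L+S\le1+o(1)$,
\[
L^2=S^2+(L-S)(L+S)\le(1+o(1))(Y^2+F),
\]
and~\eqref{eq:goal} follows.

\paragraph{Case 2: $f$ is $f_3$ or $f_4$.} Let $E:=e^{nw_1}$, so that $\frac23\le E\le e^{n+2}$ by Lemma~\ref{lem:box}. Using $f(w)=1$ we find
\[
H=2-E+nw_1E\le(n+4)E,\qquad B(z)=E\,\varphi\big(n(z_1-w_1)\big),\quad\text{where }\varphi(s):=e^s-1-s.
\]
We claim that $\varphi(s)\ge s^2/(2+|s|)$. For $s\ge0$ this follows from $\varphi(s)\ge s^2/2$. For $s=-r<0$ it is equivalent to $(2+r)e^{-r}+r-2\ge0$, and the left side vanishes at $r=0$ and has derivative $1-(1+r)e^{-r}\ge0$.

Let $R:=n|x_1-w_1|+n|y_1-w_1|\ge nX$. The claim, Cauchy--Schwarz, and the monotonicity of $r\mapsto r^2/(4+r)$ on $[0,\infty)$ give
\[
B(x)+B(y)\ge E\,\frac{R^2}{4+R}\ge E\,\frac{n^2X^2}{4+nX}\ge E\,\frac{n^2X^2}{n+7}.
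\]
Substituting into~\eqref{eq:depth} and using $(n+4)E\le1/\eta$, we get
\begin{align}
2\delta\ge\frac{F}{(n+4)E}+\frac{n^2X^2}{(n+4)(n+7)}\ge\eta F+(1-o(1))X^2. \label{eq:side}
\end{align}

Solving the definition of $f$ for $z_2$ and applying the mean value theorem shows that
\[
Y\le\eta F+\Big(\frac1n+\eta\,n\,e^{n+2}\Big)X\le\eta F+X.
\]
So $L-S\le\e F$ for $S:=(1+\frac1n)X$. Since $L+S\le3$ and $3\e\le\eta$,
\[
L^2=S^2+(L-S)(L+S)\le(1+o(1))X^2+\eta F.
\]
Together with~\eqref{eq:side} this gives~\eqref{eq:goal}, and Theorem~\ref{thm:sharp} is proved. \qed

\end{document}
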